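# On Newton interpolation of Weyl group invariants. A characterization of the classical groups

Claude

*Autonomous unpublished manuscript*

**Contents.**
1. Brief introduction
2. General interpolation problem
3. Examples of interpolation polynomials
4. Statement of the characterization theorem
5. Reductions of the proof
6. Proof of the theorem: the lattice
7. Proof of the theorem: the walls

Appendix A. Table of simple groups

Appendix B. An example for $G_2$

## 1. Brief introduction

This paper determines the root data for which interpolation Macdonald polynomials exist. Ordinary Macdonald polynomials are attached to every root system [M]. Their interpolation counterparts have been known since the 1990s in two cases:

1. the root system of $GL_n$ (Knop [Kn1], Sahi [S], Okounkov [O2]);
2. the root system $BC_n$ (Okounkov [O3]).

These polynomials are distinguished by *extra vanishing*. The polynomial $P_\mu$ is defined by its vanishing at the other knots of degree at most $|\mu|$, but it vanishes at every knot $\lambda$ that does not contain $\mu$. The Pieri rules and the binomial formula for Macdonald and Koornwinder polynomials rest on this property. As far as we know, neither a construction nor an obstruction has been found for the exceptional root systems.

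In Section 2 we pose a Newton interpolation problem for the Weyl group invariants of an arbitrary connected reductive group $G$. The cone of admissible weights and the degree function are free parameters, and the knots are prescribed only to leading order in $q$. We call such a scheme *perfect* if it has extra vanishing in a very weak sense: $P_\mu$ vanishes outside $\mu+C$, for some fixed cone $C$ on which the degree is positive.

Our main result (Section 4) is that, for knots with a regular shift, a perfect scheme exists if and only if $G$ is a product of groups $GL_n$, $SO_{2n+1}$ and $Sp_{2n}$. In particular, there is none for $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$. Adjoining a central torus, which is how one passes from $SL_n$ to $GL_n$, does not help. It follows that the Macdonald polynomials of exceptional type have no binomial formula of Okounkov's kind.

The guiding idea is taken from Okounkov [O1]: place the known polynomials in a general Newton scheme, and classify the schemes with extra vanishing. He did this for symmetric polynomials by varying the grid. Rains [R] and Korotkikh [Ko] considered other kinds of grids, again for symmetric polynomials. Knop [Kn2] constructed additive interpolation polynomials from axioms modelled on multiplicity free spaces. Here it is the group that varies.

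The proof in [O1] uses a few vanishing conditions of low degree. Since our cone $C$ is unknown, no finite set of conditions is available to us. We compute instead the leading term of $P_\mu$ at distant knots as a signed count of shortest lattice paths, using the standard device of reading off a determinant from its optimal assignments. The count cancels on rectangular cells of the weight lattice. It fails to cancel on a triangular cell, or along a badly placed wall.

Throughout, $q$ is an indeterminate, and the knots are defined by a $W$-invariant inner product, as in the self-dual case of Macdonald's theory. We prove nothing about special numerical values of $q$, the additive limit $q=1$, or knots indexed by coweights in the non-simply-laced case.

## 2. General interpolation problem

Let $G$ be a connected complex reductive group with character lattice $X$ and Weyl group $W$. Put $V=X\otimes\mathbb R$, and let $V^+$ be the closed dominant chamber. For dominant $\nu$, let $m_\nu$ be the sum of the distinct exponentials $e^{w\nu}$, $w\in W$.

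Let $\Bbbk$ be a field of characteristic zero, and put
$$\mathbb F=\Bbbk((q^{-1/N})),\qquad \mathcal O=\Bbbk[[q^{-1/N}]],\qquad \mathfrak m=q^{-1/N}\mathcal O .$$
The integer $N$ is taken divisible enough for the powers of $q$ below to make sense.

**Definition 2.1.** A *scheme* for $G$ consists of the following data.

1. A $W$-invariant inner product on $V$, rational on $X$.
2. A $W$-stable convex rational polyhedral cone $\Pi\subset V$ with non-empty interior. We put
$$\Sigma=\Pi\cap V^+,\qquad \Gamma=\Sigma\cap X,\qquad \Lambda=\mathbb F[\Pi\cap X]^W .$$
3. A linear function $d:V\to\mathbb R$, the *degree*, which is positive on $\Sigma\setminus 0$.
4. A *grid*, that is, a family of points $\widehat\lambda\in\operatorname{Hom}(X,\mathbb F^\times)$, $\lambda\in\Gamma$, such that
$$e^\nu(\widehat\lambda)\in u(\nu)\,q^{(\nu,\lambda+\sigma)}(1+\mathfrak m),\qquad \nu\in X. \tag{2.1}$$
Here $u:X\to\Bbbk^\times$ is a fixed homomorphism, and $\sigma\in X\otimes\mathbb Q$ is a fixed dominant vector.

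The scheme is *regular* if $\sigma$ is strictly dominant.

The $m_\nu$, $\nu\in\Gamma$, form a basis of $\Lambda$. The degree of $f\in\Lambda$ is the largest $d(\nu)$ for which $m_\nu$ occurs in $f$. For $\mu\in\Gamma$, the set
$$L_\mu=\{\nu\in\Gamma:\ d(\nu)\le d(\mu),\ \nu\ne\mu\}$$
is finite.

We normalize the values of the $m_\nu$ as follows:
$$r_\nu=u(\nu)\,q^{(\nu,\sigma)+|\nu|^2/2},\qquad c_\lambda=\frac{m_\lambda(\widehat\lambda)}{r_\lambda},\qquad A(\nu,\lambda)=\frac{m_\nu(\widehat\lambda)}{r_\nu c_\lambda}.$$

**Lemma 2.2.** *We have $c_\lambda\ne0$, $A(\lambda,\lambda)=1$, and*
$$A(\nu,\lambda)\in q^{-|\nu-\lambda|^2/2}\,\mathcal O. \tag{2.2}$$
*If $\lambda+\sigma$ is strictly dominant, then*
$$A(\nu,\lambda)\in q^{-|\nu-\lambda|^2/2}\,(1+\mathfrak m). \tag{2.3}$$

*Proof.* The vectors $\nu$ and $\lambda+\sigma$ are dominant, so $(w\nu,\lambda+\sigma)\le(\nu,\lambda+\sigma)$ for all $w\in W$. If $w\nu\neq\nu$, the inequality is strict in two cases: when $\lambda+\sigma$ is strictly dominant, and when $\nu=\lambda$. The second case gives $c_\lambda\in q^{|\lambda|^2/2}(1+\mathfrak m)$. Both estimates now follow from (2.1). $\square$

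**Proposition 2.3.** *For every $\mu\in\Gamma$ there is a unique polynomial*
$$P_\mu\in m_\mu+\operatorname{span}\{m_\nu:\nu\in L_\mu\}$$
*such that $P_\mu(\widehat\lambda)=0$ for all $\lambda\in L_\mu$. Moreover:*

1. $P_\mu(\widehat\mu)\ne0$;
2. *every element of $\Lambda$ of degree $\le d(\mu)$ that vanishes on $L_\mu$ is a multiple of $P_\mu$;*
3. *the $P_\mu$ form a basis of $\Lambda$.*

*Proof.* By (2.2), every finite principal submatrix of $A$ is congruent to the identity modulo $\mathfrak m$, and is therefore invertible. Applied to $L_\mu$ and $L_\mu\cup\{\mu\}$, this gives existence, uniqueness, (1) and (2).

The matrix $P_\mu(\widehat\lambda)$ is triangular with non-zero diagonal. Hence the $P_\mu$ with $d(\mu)\le c$ are linearly independent. Their number is the dimension of the space of elements of degree $\le c$, which gives (3). $\square$

We call the $P_\mu$ the *Newton polynomials* of the scheme.

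## 3. Examples of interpolation polynomials

### 3.1 Macdonald grids

For any $G$, and parameters $t_\alpha$ constant on $W$-orbits of roots, put
$$e^\nu(\widehat\lambda)=q^{(\nu,\lambda)}\prod_{\alpha>0}t_\alpha^{(\nu,\alpha)/2}. \tag{3.1}$$
These are the points at which Macdonald polynomials are evaluated in the duality theorem [M, Ch. 5].

If $t_\alpha=q^{k_\alpha}$ with positive rational $k_\alpha$, the scheme is regular, with $\sigma=\frac12\sum_{\alpha>0}k_\alpha\alpha$. If the $t_\alpha$ are numbers, or indeterminates independent of $q$, we put their roots in $\Bbbk$ and take $\sigma=0$.

### 3.2 The general linear group

Let $G=GL_n$, $X=\mathbb Z^n$, $\Pi=\mathbb R_{\ge0}^n$ and $d(\lambda)=\sum\lambda_i$. Then $\Lambda$ is the algebra of symmetric polynomials in $x_1,\dots,x_n$. Take the knots
$$x_i=q^{\lambda_i}t^{n-i},\qquad t=q^k,\quad k\in\mathbb Q_{>0}.$$
The $P_\mu$ are the interpolation Macdonald polynomials, and by [O1, §3.4]
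$$P_\mu(\widehat\lambda)=0\quad\text{unless}\quad\lambda_i\ge\mu_i\ \text{ for all } i. \tag{3.2}$$

### 3.3 The symplectic and odd orthogonal groups

Let $G=Sp_{2n}$ or $SO_{2n+1}$, with $X=\mathbb Z^n$, $\Pi=V$ and $d(\lambda)=\sum\lambda_i$. Then $\Lambda$ is the algebra of symmetric polynomials in $x_i=z_i+z_i^{-1}$, with its usual degree. Take the knots
$$z_i=s\,q^{\lambda_i}t^{n-i},$$
where $s$ and $t$ are positive rational powers of $q$. The $P_\mu$ are the $BC_n$ interpolation polynomials, and (3.2) holds again [O1, §3.4], [O3].

### 3.4 Products

Given several schemes as in 3.2 and 3.3, take the orthogonal sum of the lattices, the product of the cones and of the grids, and the sum of the degrees. The products of the Newton polynomials of the factors satisfy (3.2). By Proposition 2.3(2), they are the Newton polynomials of the product scheme.

## 4. Statement of the characterization theorem

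Call a closed convex cone $C\subset V$ *positive* if $d>0$ on $C\setminus0$.

**Definition 4.1.** A scheme is *perfect* if there is a positive cone $C$ such that
$$P_\mu(\widehat\lambda)=0\quad\text{unless}\quad\lambda-\mu\in C. \tag{4.1}$$

In (3.2), the cone $C$ is the positive orthant. If $G$ is semisimple and $d$ is positive on the simple roots, vanishing according to the dominance order is another instance of (4.1).

Each of the two main features of the classical theory, the Pieri rule and the binomial formula, forces a scheme to be perfect. The first lemma uses a standard recurrence, compare [MS].

**Lemma 4.2.** *Suppose that for every $f\in\Lambda$ there is a finite set $S_f\subset X$ such that, for all $\mu$, the product $fP_\mu$ is a linear combination of the $P_{\mu+\gamma}$ with $\gamma\in S_f$. Then the scheme is perfect.*

*Proof.* The polynomial $(f-f(\widehat\mu))P_\mu$ vanishes at all knots of degree $\le d(\mu)$. By triangularity, its expansion contains only polynomials $P_{\mu+\gamma}$ with $d(\gamma)>0$. Let $f$ run over a finite set of generators of $\Lambda$. Let $S$ be the finite set of all $\gamma$ that occur, and let $C$ be the cone spanned by $S$. This cone is positive.

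Suppose that $\lambda\ne\mu$ and $P_\mu(\widehat\lambda)\ne0$. By Proposition 2.3, some generator takes different values at $\widehat\lambda$ and $\widehat\mu$. Hence $P_{\mu+\gamma}(\widehat\lambda)\neq0$ for some $\gamma\in S$. Repeat this step. Each time the degree rises by at least $\min_S d$, and it never exceeds $d(\lambda)$. So the process ends at $\lambda$, and $\lambda-\mu\in C$. $\square$

**Lemma 4.3.** *Let $F_\lambda\in\Lambda$, $\lambda\in\Gamma$, be polynomials of degree $\le d(\lambda)$. Suppose that*
$$F_\lambda(\widehat\mu)=\sum_{\nu\in\Gamma}U_\nu(\lambda)\,U'_\nu(\mu), \tag{4.2}$$
*where $U_\nu$ and $U'_\nu$ are functions on $\Gamma$ which are non-zero at $\nu$ and vanish outside $\nu+C$, for a fixed positive cone $C$. Then the scheme is perfect.*

*Proof.* As functions of the knot,
$$U_\lambda(\lambda)\,U'_\lambda=F_\lambda-\sum_{d(\nu)<d(\lambda)}U_\nu(\lambda)\,U'_\nu .$$
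By induction on the degree, $U'_\lambda$ is the restriction to the grid of a polynomial of degree $\le d(\lambda)$. It vanishes on $L_\lambda$ and not at $\lambda$, so this polynomial is a non-zero multiple of $P_\lambda$. This gives (4.1). $\square$

The binomial formulas of [O2] and [O3] have the form (4.2).

**Main Theorem.** *Let $G$ be a connected reductive group.*

**(a)** *The group $G$ has a perfect regular scheme if and only if it is a direct product of groups $GL_n$, $SO_{2n+1}$ and $Sp_{2n}$.*

**(b)** *If $G$ is semisimple and has a simple factor of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, then no scheme for $G$, regular or not, is perfect.*

The "if" part of (a) is contained in Sections 3.2–3.4. The rest is proved in Sections 5–7.

**Remark 4.4.** The "only if" part of (a) also applies to the grid (3.1) with independent indeterminates $t_\alpha$. Indeed, $P_\mu(\widehat\lambda)$ is a quotient of two minors of the matrix $m_\nu(\widehat\lambda)$. Both minors are Laurent polynomials in fractional powers of $q$ and the $t_\alpha$, and the denominator stays non-zero at $t_\alpha=q$. So if the scheme is perfect, its regular specialization $t_\alpha=q$ is perfect too.

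**Corollary 4.5.** *Let $G$ be simple and not isomorphic to $SO_{2n+1}$ or $Sp_{2n}$. Take the grid (3.1), where the $t_\alpha$ are independent indeterminates or positive integer powers of $q$.*

1. *For no choice of degree do the Newton polynomials have a Pieri rule with finitely many shifts, in the sense of Lemma 4.2.*
2. *The Macdonald polynomials $F_\lambda$ have no expansion (4.2) in which $U_\nu$ and $U'_\nu$ are non-zero at $\nu$ and vanish at the weights that do not dominate $\nu$.*

*Proof.* Combine the theorem with Remark 4.4 and Lemmas 4.2 and 4.3. For (2), choose $d$ positive on the simple roots and let $C$ be the cone they span. Then $F_\lambda$ has degree $d(\lambda)$, because Macdonald polynomials are triangular in the dominance order. $\square$

For $t_\alpha=q$, the values $f(\widehat\lambda)$ are the eigenvalues of central elements of the quantum group. So in exceptional type the center has no Newton basis with extra vanishing, like the one used for $GL_n$ by Beliakova and Gorsky [BG].

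## 5. Reductions of the proof

Let $\lambda,\mu\in\Gamma$ with $d(\lambda)>d(\mu)$. A *path* from $\mu$ to $\lambda$ is a sequence
$$\mu=\nu_0,\ \nu_1,\ \dots,\ \nu_j=\lambda,\qquad \nu_1,\dots,\nu_{j-1}\in L_\mu,\qquad \nu_{i}\ne\nu_{i-1}.$$
Its *steps* are the vectors $\nu_i-\nu_{i-1}$, and its *sign* is $(-1)^{j-1}$.

**Proposition 5.1.** *We have*
$$P_\mu(\widehat\lambda)=r_\mu c_\lambda\sum_{\text{paths}}(-1)^{j-1}\prod_{i=1}^{j}A(\nu_{i-1},\nu_i), \tag{5.1}$$
*where the series converges in $\mathbb F$.*

*Proof.* Write $L=L_\mu$. Solving the linear equations that define $P_\mu$ gives
$$\frac{P_\mu(\widehat\lambda)}{r_\mu c_\lambda}=A(\mu,\lambda)-A(\mu,L)\,A(L,L)^{-1}A(L,\lambda).$$
Here $A(L,L)=1+B$, where $B$ is a finite matrix with zero diagonal and entries in $\mathfrak m$. Expand $(1+B)^{-1}$ as a geometric series. $\square$

For $y\in V$, let $D(y)$ be the set of points of $X$ nearest to $y$. If $0\in D(y)$, then for every $\gamma\in X$
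$$|\gamma|^2/2\ \ge\ (\gamma,y),\qquad\text{with equality if and only if }\gamma\in D(y). \tag{5.2}$$

**Proposition 5.2.** *Let $0\in D(y)$, and consider the paths from $\mu$ to $\lambda$ all of whose steps lie in $D(y)$. Suppose that $\nu+\sigma$ is strictly dominant for each vertex $\nu$ of such a path. If the sum of the signs of these paths is not zero, then $P_\mu(\widehat\lambda)\neq0$.*

*Proof.* There are finitely many such paths, since $(\gamma,y)>0$ for each of their steps $\gamma$. Put $h=(\lambda-\mu,y)$. By (2.3) and (5.2), each of them contributes to the sum in (5.1) its sign times an element of $q^{-h}(1+\mathfrak m)$. By (2.2) and (5.2), every other path contributes an element of $q^{-h}\mathfrak m$. So the coefficient of $q^{-h}$ in the sum is the sum of the signs. $\square$

We shall apply this to the following pairs. Let $\alpha,\beta\in X$ be linearly independent, with
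$$d(\alpha)\le0<d(\beta). \tag{5.3}$$
For $a\ge1$, let $b=b(a)$ be the least positive integer such that $d(a\alpha+b\beta)>0$.

**Lemma 5.3.** *Suppose that for every $a\geq 1$ there are $\mu\in\Gamma$ and $\lambda=\mu+a\alpha+b\beta\in\Gamma$ with $P_\mu(\widehat\lambda)\ne0$. Then the scheme is not perfect.*

*Proof.* We have $0<d(\lambda-\mu)\le d(\beta)$, while $|\lambda-\mu|\to\infty$ as $a\to\infty$. On the other hand, the part of a positive cone where $d\le d(\beta)$ is bounded. $\square$

It remains to understand the sets $D(y)$. The *Voronoi cell* $\mathcal V=\{y:0\in D(y)\}$ is the polytope defined by the inequalities (5.2). Call $\alpha\in X$ a *Voronoi vector* if its inequality defines a facet $\mathcal V_\alpha$. We use the following classical facts (see [CS]):

- the Voronoi vectors generate $X$;
- if $\alpha$ is a Voronoi vector, then $D(\alpha/2)=\{0,\alpha\}$;
- the facet $\mathcal V_\alpha$ is symmetric about $\alpha/2$.

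Call a Voronoi vector $\alpha$ *split* if it is orthogonal to all Voronoi vectors other than $\pm\alpha$. In that case $X=\mathbb Z\alpha\oplus(X\cap\alpha^\perp)$. A *triangle* is a three-element set of the form $D(y)=\{0,\alpha,\beta\}$.

**Lemma 5.4.** *Every Voronoi vector is split or belongs to a triangle.*

*Proof.* Let $\alpha$ be a Voronoi vector that belongs to no triangle. Consider a face $\mathcal V_\alpha\cap\mathcal V_\beta$ of codimension two, and a point $y$ in its relative interior. The set $D(y)$ contains $0,\alpha,\beta$, and it lies in the normal cone of the face, which is spanned by $\alpha$ and $\beta$.

In the plane of $\alpha$ and $\beta$, the set $D(y)$ lies on a circle with no lattice points inside. So every lattice point in the convex hull of $D(y)$ is a vertex of that hull. In particular, $\alpha$ and $\beta$ form a basis of the lattice in this plane.

By assumption, $D(y)$ has a fourth point. It has the form $i\alpha+j\beta$ with integers $i,j\ge1$. The convex hull of $\alpha$, $\beta$ and $i\alpha+j\beta$ contains $\alpha+\beta$, so $i=j=1$. A parallelogram inscribed in a circle is a rectangle, hence $\beta\perp\alpha$.

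This holds for every facet $\mathcal V_\beta$ adjacent to $\mathcal V_\alpha$. Therefore $\mathcal V_\alpha=\alpha/2+Z$, where
$$Z=\{z\in\alpha^\perp:\ (z,\beta)\le|\beta|^2/2\ \text{ for all these }\beta\}.$$
Since $Z=-Z$, we also have $\mathcal V_{-\alpha}=-\alpha/2+Z$. By convexity, $\mathcal V$ contains the prism $[-\alpha/2,\alpha/2]+Z$. The inequalities for $\pm\alpha$ and for the vectors $\beta$ show that $\mathcal V$ is contained in this prism. So $\mathcal V$ is the prism, and its other facets have normals orthogonal to $\alpha$. $\square$

**Remark 5.5.** The following picture is not used in the proof. Far from the walls, $A$ approximates multiplication by the theta function $\sum_\gamma q^{-|\gamma|^2/2}e^\gamma$ of the lattice $X$, and Newton interpolation factors it into two triangular parts. For $X=\mathbb Z^n$, the Jacobi triple product provides factors supported on orthants. The next section shows that a triangle obstructs any such behaviour.

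## 6. Proof of the theorem: the lattice

In this section the scheme need not be regular.

**Proposition 6.1.** *If the scheme is perfect, then $d$ vanishes on every triangle.*

*Proof.* Let $D(y)=\{0,\alpha,\beta\}$, and consider the cyclic sequence
$$\alpha,\quad\beta,\quad\beta-\alpha,\quad-\alpha,\quad-\beta,\quad\alpha-\beta .$$
Any two neighbours in it form a triangle together with $0$. These six triangles are the sets $D(\pm y)$, $D(\pm(y-\alpha))$ and $D(\pm(y-\beta))$.

Suppose that $d$ does not vanish on the triangle. Then $d$ takes both signs on the sequence, so some pair of neighbours satisfies (5.3). We may assume that this pair is $\alpha,\beta$.

Given $a\ge1$, choose $\mu\in X$ so that the parallelogram $\mu+[0,a]\alpha+[0,b]\beta$ lies in the interior of $\Sigma$. Put $\lambda=\mu+a\alpha+b\beta$. A path from $\mu$ to $\lambda$ with steps in $D(y)$ has exactly $a$ steps $\alpha$ and $b$ steps $\beta$. So all such paths have the same sign, and their vertices are strictly dominant.

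At least one such path exists: take all the steps $\alpha$ first. Its intermediate vertices lie in $L_\mu$, by (5.3) and the minimality of $b$. By Proposition 5.2, $P_\mu(\widehat\lambda)\ne0$. This contradicts Lemma 5.3. $\square$

**Corollary 6.2.** *If the scheme is perfect, there is an orthogonal decomposition*
$$X=\mathbb Z\varepsilon_1\oplus\dots\oplus\mathbb Z\varepsilon_r\oplus Y, \tag{6.1}$$
*where the $\varepsilon_i$ are split Voronoi vectors with $d(\varepsilon_i)>0$, the lattice $Y$ is generated by the remaining Voronoi vectors other than the $-\varepsilon_i$, and $d$ vanishes on $Y$.*

*Proof.* By Lemma 5.4 and Proposition 6.1, every Voronoi vector of positive degree is split. Take these vectors as the $\varepsilon_i$. $\square$

*Proof of part (b).* Let $G$ be semisimple, and suppose that the scheme is perfect. The average of the $W$-orbit of an interior point of $\Pi$ is $0$. Hence $0$ is an interior point of $\Pi$, so $\Pi=V$ and $\Sigma=V^+$.

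The non-split Voronoi vectors form a $W$-stable set, and $d$ vanishes on it. If this set were non-empty, it would contain a non-zero dominant vector, and such a vector has positive degree. So all Voronoi vectors are split, and they are, up to sign, an orthogonal basis of $X$.

Thus $W$ is a reflection group consisting of signed permutations. Every such group is a product of groups of types $A$, $B$ and $D$. $\square$

**Remark 6.3.** The same argument applies to non-symmetric interpolation, as in [Kn1] and [DKS]. Let $G$ be semisimple. Write each $\lambda\in X$ as $w_\lambda\lambda^+$ with $\lambda^+$ dominant. Use the monomials $e^\nu$, the degree $d(\nu^+)$ and the knots $w_\lambda\widehat{\lambda^+}$, and put $r_\nu=r_{\nu^+}$.

Since $(\nu,w_\lambda\sigma)\le(\nu^+,\sigma)$, the estimate (2.2) still holds. The estimate (2.3) holds when $\nu$ and $\lambda$ are strictly dominant. So the dominant pairs $\mu,\lambda$ constructed in Proposition 6.1 again give non-zero values. In exceptional type, (4.1) therefore fails even for dominant weights.

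## 7. Proof of the theorem: the walls

Now let the scheme be perfect and regular. A *facet form* is a linear function $\varphi$ which is non-negative on $\Sigma$, vanishes on a facet of $\Sigma$, and satisfies $\varphi(X)=\mathbb Z$. The cone $\Sigma$ is cut out by the inequalities $\varphi\geq0$.

**Proposition 7.1.** *Let $\beta$ be one of the $\varepsilon_i$, and let $\alpha\ne\pm\beta$ be a Voronoi vector with $d(\alpha)\le0$. Then no facet form satisfies*
$$\varphi(\alpha)<0<\varphi(\beta). \tag{7.1}$$

*Proof.* Suppose that (7.1) holds. Since $\beta$ is split, the point $y=(\alpha+\beta)/2$ has
$$D(y)=\{0,\ \alpha,\ \beta,\ \alpha+\beta\}.$$

Fix $a\ge1$ and choose $\omega\in X$ with $\varphi(\omega)=-1$. Add to $\omega$ a large multiple of a lattice vector from the relative interior of the facet. In this way we may assume that all other facet forms are positive on the rectangle $\omega+[-a,0]\alpha+[0,b]\beta$. Put
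$$\mu=\omega-a\alpha,\qquad\lambda=\omega+b\beta .$$
By (7.1), all the points $\mu+i\alpha+j\beta$ with $0\le i\le a$ and $0\le j\le b$ belong to $\Gamma$, with the single exception of the corner $\omega$.

Let $\mathcal P$ be the set of sequences from $\mu$ to $\lambda$ with steps $\alpha$, $\beta$, $\alpha+\beta$ whose intermediate vertices have degree $\le d(\mu)$. We allow them to pass through $\omega$, and we give them the same signs as paths. We claim that the signs of the elements of $\mathcal P$ add up to zero.

Find the first place in the sequence where one of the following occurs:

- a step $\alpha$ followed by a step $\beta$;
- a step $\alpha+\beta$.

Replace the one by the other. If this inserts a vertex, the new vertex is $v+\alpha$, where $v$ is $\mu$ or an intermediate vertex. So its degree is at most $d(\mu)$, and the result lies in $\mathcal P$.

The only sequence with no such place takes all its steps $\beta$ first and then all its steps $\alpha$. It does not belong to $\mathcal P$, because $\mu+\beta$ is one of its intermediate vertices and $d(\beta)>0$. We have therefore defined a sign-reversing involution of $\mathcal P$, which proves the claim.

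Exactly one element of $\mathcal P$ passes through $\omega$: the one that takes all its steps $\alpha$ first. The other elements are precisely the paths from $\mu$ to $\lambda$ with steps in $D(y)$. Hence the signs of these paths add up to $\pm1$.

The scheme is regular, so Proposition 5.2 gives $P_\mu(\widehat\lambda)\ne0$. This contradicts Lemma 5.3. $\square$

**Proposition 7.2.** *In (6.1) we have $Y=0$, and $\Sigma$ lies in the orthant spanned by $\varepsilon_1,\dots,\varepsilon_r$.*

*Proof.* Let $\varphi$ be a facet form with $\varphi(\varepsilon_i)>0$ for some $i$. Apply Proposition 7.1 with $\beta=\varepsilon_i$. Taking $\alpha=-\varepsilon_j$ gives $\varphi(\varepsilon_j)\le0$ for $j\ne i$. Taking for $\alpha$ the Voronoi vectors in $Y$, with both signs, gives $\varphi|_Y=0$.

So each facet form is of one of two kinds:

1. $\varphi(\varepsilon_j)\le0$ for all $j$;
2. $\varphi(\varepsilon_i)>0$ for exactly one $i$, and $\varphi|_Y=0$.

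Let $v=\sum v_j\varepsilon_j+v_Y$ be a point of $\Sigma$, with $v_Y\in Y\otimes\mathbb R$. Put
$$v'=\sum_j\min(v_j,0)\,\varepsilon_j+v_Y .$$
For a form of the first kind, $\varphi(v')\ge\varphi(v)\ge0$. The same holds for a form of the second kind if $v_i<0$. If $v_i\ge0$, then
$$\varphi(v')=\sum_{j\ne i}\min(v_j,0)\,\varphi(\varepsilon_j)\ge0 .$$

Thus $v'\in\Sigma$. But $d(v')\le0$, so $v'=0$. This means that all $v_j\ge0$ and $v_Y=0$. Since $\Sigma$ has non-empty interior, $Y=0$. $\square$

*Proof of part (a).* By Proposition 7.2, the Voronoi vectors are the $\pm\varepsilon_i$. So $W$ acts by signed permutations. A reflection in $W$ is then a sign change $\varepsilon_i\mapsto-\varepsilon_i$, a transposition $\varepsilon_i\leftrightarrow\varepsilon_j$, or an exchange $\varepsilon_i\leftrightarrow-\varepsilon_j$.

The mirror of each simple reflection $s$ contains a facet of $\Sigma$. Indeed, let $v$ be an interior point of $\Sigma$. Then $(v+sv)/2$ lies on the mirror and in the interior of $\Pi$, and it pairs positively with all the other simple roots.

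The mirror of $\varepsilon_i\leftrightarrow-\varepsilon_j$ is the hyperplane $v_i+v_j=0$, which meets the orthant in codimension two. So every simple reflection is a transposition or a sign change.

Divide the indices $1,\dots,r$ into the blocks connected by these transpositions. Then $(X,W)$ is the product, over the blocks, of pairs $(\mathbb Z^n,W')$. Here $W'$ is the symmetric group or the group of all signed permutations.

It remains to identify the roots. A root and its coroot are integer multiples of primitive vectors, and their pairing is $2$. So a root proportional to $\varepsilon_i\pm\varepsilon_j$ equals this vector up to sign. A root proportional to $\varepsilon_i$ is $\pm\varepsilon_i$ or $\pm2\varepsilon_i$, with the same choice throughout a block. The root datum of each block is therefore that of $GL_n$, $SO_{2n+1}$ or $Sp_{2n}$. This completes the proof of the theorem. $\square$

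## Appendix A. Table of simple groups

If the lattice of a simple group has no triangle, then $W$ is an irreducible reflection group of signed permutations of an orthogonal basis of $X$. It is then of type $B_n$ or $D_n$, in standard position. This gives the following table.

| Simple group | Lattice $X$ | Perfect regular schemes |
|---|---|---|
| $SO_{2n+1}$, $Sp_{2n}$, $n\ge1$ | $\mathbb Z^n$ | exist, by Section 3.3 |
| $SO_{2n}$, $n\ge3$ | $\mathbb Z^n$ | excluded by Section 7 |
| all others, including $G_2,F_4,E_6,E_7,E_8$ | has a triangle | excluded by Proposition 6.1 |

## Appendix B. An example for $G_2$

Let $\alpha_1$ and $\alpha_2$ be the short and long simple roots, with $|\alpha_1|^2=2$. The fundamental weights are $\omega_1=2\alpha_1+\alpha_2$ and $\omega_2=3\alpha_1+2\alpha_2$. Take any regular scheme with $d(\alpha_1)=1$ and $d(\alpha_2)=2$.

The first eleven dominant weights form a chain in the dominance order:
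$$0,\ \ \omega_1,\ \ \omega_2,\ \ 2\omega_1,\ \ \omega_1+\omega_2,\ \ 3\omega_1,\ \ 2\omega_2,\ \ 2\omega_1+\omega_2,\ \ 4\omega_1,\ \ \omega_1+2\omega_2,\ \ 3\omega_1+\omega_2 .$$
The next two, $\mu=5\omega_1$ and $\lambda=3\omega_2$, are the first incomparable pair. The set $L_\mu$ is the chain above. So $P_\mu$ is the polynomial that one would define using the dominance order alone.

The vectors $\alpha=-\alpha_1$ and $\beta=\alpha_1+\alpha_2$ form a triangle with $0$, and $\lambda-\mu=2\alpha+\beta$. The only path with these steps is
$$5\omega_1\ \to\ 3\omega_1+\omega_2\ \to\ \omega_1+2\omega_2\ \to\ 3\omega_2 .$$
Therefore
$$P_{5\omega_1}(\widehat{3\omega_2})\in r_\mu c_\lambda\,q^{-3}(1+\mathfrak m).$$
This value is not zero, although $3\omega_2$ does not dominate $5\omega_1$.
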